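\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Collective removal of a bottleneck\\ by a weak and slow ac-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We consider the thermally activated escape of a chain of $N$ coupled, weakly damped oscillators from a cubic potential well under a homogeneous ac-field. Simulations have indicated that a weak field can speed up this process drastically. We determine the activation energy itself, with matching upper and lower bounds, in the limit of slow and weak driving and optimally chosen weak coupling. It is given by a closed formula which depends only on $N$ and on the combination $f^2\omega/\gamma$ of driving amplitude, driving frequency and friction, and which tends to zero as this combination grows. Hence, for every $N\ge2$, an {\it arbitrarily weak} field can remove all but an arbitrarily small fraction of the barrier. Uncoupled units in the same field retain almost all of it. The gain is achieved by a four-stroke cycle in which the units alternately oscillate freely and lock into mutual resonance. We also prove that the mean escape time has an exponentially deep minimum as a function of both the coupling strength and the driving frequency.
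\end{abstract}

The theory that goes back to Kramers \cite{RMP}, and its extension to many degrees of freedom by Langer \cite{Langer}, assigns to a metastable state a lifetime which grows at low temperature like $\exp(E_{act}/k_BT)$. For a chain of coupled units the activation energy $E_{act}$ is that of a critical localized mode, and it is at least the barrier height $\Delta E$ of a single unit \cite{PRE07}. Any attempt to control the escape at low temperature must therefore act on this exponent. The question arises by how much a weak periodic force can lower it.

Hennig, Schimansky-Geier and H\"anggi \cite{HSH} found that a nearly resonant ac-field of overcritical amplitude shortens the escape time of a damped chain enormously, and that there is an optimal coupling strength and an optimal frequency. Fast escape under much weaker fields was later observed without friction and noise \cite{HMBS}; for a review see \cite{review}. These results rest on a linear stability analysis and on simulations. They do not determine the exponent. Analytical results for driven systems include the weak-noise rate theory of \cite{Lehmann} and the logarithmic susceptibility \cite{LS}, which gives the change of the activation energy to first order in the field and has been extended to many underdamped degrees of freedom \cite{ChaoTao,Zou}. For a single weakly damped particle a larger reduction is caused by the chaotic layer at the separatrix \cite{Soskin}. The first-order and the separatrix reductions both amount to a small fraction of the barrier when the field is weak.

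Here we show that for the chain of Ref.~\cite{HSH} the reduction can be almost the whole barrier, however weak the field, and we compute it. We use slow instead of resonant driving. The mechanism has two known ingredients. One is transport along nonlinear resonances, introduced by Tennyson \cite{Tennyson} and shown by Gerasimov \cite{Gerasimov} to enhance escape rates in more than one degree of freedom. The other is the energy gain of slowly modulated Hamiltonian systems through capture into and release from resonances or islands \cite{Itin,GRT}. To our knowledge the formula for the activation energy, the proof that no escape path does better, and the resulting collapse of the barrier are new.

The model consists of $N$ units of unit mass in the on-site potential
\begin{equation}
U(q)=\frac{\omega_0^2}{2}q^2-\frac a3q^3 ,
\end{equation}
whose barrier at $q_{max}=\omega_0^2/a$ has height $\Delta E=\omega_0^6/(6a^2)$. They obey
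\begin{equation}
\ddot q_n+\gamma\dot q_n+U'(q_n)-\kappa\,[q_{n+1}+q_{n-1}-2q_n]+\xi_n(t)=f\sin\omega t ,
\label{eq:model}
\end{equation}
with periodic boundary conditions and centered Gaussian noise satisfying $\langle\xi_n(t)\xi_{n'}(t')\rangle=2\gamma k_BT\delta_{nn'}\delta(t-t')$. The chain starts at rest, $q_n=\dot q_n=0$. We fix any $q_{esc}>q_{max}$ and denote by $T_{esc}$ the mean time at which a unit first reaches $q_{esc}$. (In \cite{HSH} the passage times of all units are averaged. We use the first one because an escaped unit runs off to infinity in finite time.) The activation energy is described by
\begin{equation}
W^-=\liminf_{T\to0}k_BT\ln T_{esc},\qquad W^+=\limsup_{T\to0}k_BT\ln T_{esc}.
\end{equation}

The driving enters through the single number
\begin{equation}
\Lambda=\frac{\omega}{2\pi\gamma}\left(\frac{5af}{\omega_0^4}\right)^2 .
\label{eq:Lambda}
\end{equation}
For $0\le z<1$, and with $\beta=5/36$, we define
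\begin{equation}
F={}_2F_1\!\left(\tfrac16,\tfrac56;1;z\right),\quad I=\int_0^zF,\quad k=\frac IF,\quad c=\frac{z(1-z)}{k},\quad \chi=\frac{\beta k}{c},
\label{eq:functions}
\end{equation}
where $c(0)=1$, and with $[x]_+=\max(x,0)$
\begin{equation}
\chi_N(z)=\frac{(N-1)\,\chi(z)}{N-1+c(z)},\qquad
{\cal W}_N(\Lambda)=\int_0^1\big[1-\Lambda\chi_N(z)\big]_+\,dz .
\label{eq:main}
\end{equation}
Our result is the following.

\medskip
{\it Fix $N\ge2$, $\Lambda>0$ and $\eta>0$, and let $f>0$ be sufficiently small. Let $\gamma$ be tied to $\omega$ by Eq.~(\ref{eq:Lambda}) and put $\kappa=K\omega$. Then:

(i) For every $K\ge0$ and all sufficiently small $\omega$, $W^-\ge({\cal W}_N(\Lambda)-\eta)\,\Delta E$.

(ii) For every sufficiently large $K$ and all sufficiently small $\omega$, $W^+\le({\cal W}_N(\Lambda)+\eta)\,\Delta E$.

(iii) For $K=0$ and all sufficiently small $\omega$, $W^-\ge(1-\eta)\,\Delta E$.

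(iv) Take parameters $f,\gamma,\kappa,\omega$ as in (ii), with $\omega$ sufficiently small. If $\kappa$ alone is changed to zero or to a sufficiently large value, or if $\omega$ alone is changed to a sufficiently small or a sufficiently large value, then $W^-\ge(1-\eta)\,\Delta E$.}
\medskip

The threshold for $K$ may depend on $f$, and that for $\omega$ on $f$ and $K$. We shall also see that
\begin{equation}
{\cal W}_N(\Lambda)\le\frac{18}{5\Lambda}\,\frac{N}{N-1}
=\frac{36\pi}{125}\,\frac{N}{N-1}\,\frac{\omega_0^8\,\gamma}{a^2f^2\omega},
\label{eq:large}
\end{equation}
with asymptotic equality as $\Lambda\to\infty$. Choosing first $\Lambda$ large and then $f$ small thus makes the activation energy and the field as small as we please at the same time.

For the proof we choose units with $\omega_0=\Delta E=k_B=1$, so that $a^2=1/6$. The letters $C,C_1,\dots$ denote positive constants. A deterministic force $u_n(t)$ put in place of $-\xi_n(t)$ has the {\it action} $S=(4\gamma)^{-1}\int\sum_nu_n^2\,dt$. We regard the time integral of the noise on a finite interval as a continuous function with the supremum norm, and use two standard facts (\cite{DZ}, Theorem 5.2.3 and Lemma 4.3.6). First, every neighborhood of $\int u\,dt$ has probability at least $\exp[-(S+o(1))/T]$ as $T\to0$. Second, every bounded upper semicontinuous functional $\Psi$ satisfies
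\begin{equation}
\limsup_{T\to0}T\ln\big\langle e^{\Psi/T}\big\rangle\le\sup_u\,(\Psi-S).
\label{eq:varadhan}
\end{equation}
Since the noise is additive, the solution of Eq.~(\ref{eq:model}) depends continuously on the initial state and the integrated noise as long as it stays bounded.

We begin by transforming the field into an {\it oscillating friction}. A tilted cubic potential is again cubic, so we put
\begin{equation}
w=(1-4af\sin\omega t)^{1/4},\quad q_n=\frac{1-w^2}{2a}+w^2X_n,\quad d\tau=w\,dt,\quad Y_n=\frac{dX_n}{d\tau}.
\end{equation}
In the slow time $s=\omega\tau$ the function $w$ is independent of $\omega$ and has period $s_f=2\pi+O(f)$. A dot on a function of $s$ means $d/ds$. We write
\[
\ell=-5\ln w=\ell_0\sin\omega t+O(f^2),\quad \ell_0=5af,\quad \Gamma=\frac\gamma\omega,\quad
\varepsilon=2\pi\Gamma=\frac{\ell_0^2}{\Lambda},
\]
and note that $\int_0^{s_f}(\Gamma/w)\,ds=\varepsilon$. With $u_n=\omega w^4v_n$ and $\lambda=\dot\ell-\Gamma/w$, substitution gives
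\begin{gather}
\frac{dY_n}{d\tau}+U'(X_n)=\omega\Big[\lambda Y_n+\frac K{w^2}(X_{n+1}+X_{n-1}-2X_n)+v_n\Big]+O(\omega^2),
\label{eq:scaled}\\
S=\frac1{4\Gamma}\int w^7\sum_nv_n^2\,ds .
\end{gather}
The remainder in Eq.~(\ref{eq:scaled}) is $-w^{-4}(X_n-\frac1{2a})(\partial_t^2+\gamma\partial_t)w^2$. We call $z_n=Y_n^2/2+U(X_n)$ the energy of a unit, put $E=\sum_nz_n$, and say that a unit is in its well if $z_n<1$ and $X_n<1/a$.

The functions (\ref{eq:functions}) describe an unperturbed oscillation of energy $z$. Indeed, let $I=\oint Y\,dX/2\pi$ and $I_1=\oint XY\,dX/2\pi$. Integration by parts and $Y^2=2(z-U)$ give
\[
5I=6zI'-I_1'/a,\qquad 7I_1=6(z-1)I_1'+I/a .
\]
Eliminating $I_1$ yields the classical equation $z(1-z)I''=\beta I$. Thus $I'$ is the regular solution $F$ of the hypergeometric equation, the frequency is $\Omega=1/F$, and $k$ is the time average of $Y^2$. Moreover,
\begin{equation}
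k'=1-\chi,\qquad (\ln\Omega)'=-\beta/c<0 .
\label{eq:derivs}
\end{equation}

We need some inequalities for these functions on $0<z<1$. Since $F$ increases, $0<k<z$ and $c>1-z$. Hence $h=(2z-1+c)/k$ exceeds $1$. Differentiation gives
\[
c'=\beta-h,\qquad kh'=2+\beta-2h+\chi h,\qquad
\chi'=\frac{\beta\,(2c-1+2z-2\beta k)}{c^2}.
\]
So $c$ decreases, $c\le1-(1-\beta)z\le1-2\beta z$, and
\begin{equation}
\chi'\ge\beta(1-2\beta z)/c^2\ge\beta,\qquad k\le z-\beta z^2/2\le1-\beta/2 .
\label{eq:chi}
\end{equation}
It follows that $\chi_N$ increases and that $\chi_N\ge\beta z(N-1)/N$, with equality to first order at $z=0$. This proves Eq.~(\ref{eq:large}) and its asymptotic sharpness. Because $F$ diverges only logarithmically, $\chi_N\to\infty$ as $z\to1$. The integrand in Eq.~(\ref{eq:main}) is therefore positive exactly on an interval $[0,z_\Lambda)$ with $z_\Lambda<1$.

Next, $h(0)=1+\beta/2$, and $h'>0$ wherever $h<1+\beta/2$. Hence $h\ge1+\beta/2$ throughout, which gives $h'\le\beta h/c$ and
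\[
(ch)'\le h(2\beta-h)\le-(1+\beta/2)(1-2\beta).
\]
Consequently $ch\le(1+\beta/2)(1-2\beta z)$, and by Eq.~(\ref{eq:chi}) $-c''=h'\le(1+\beta/2)\chi'$. Since $k''=-\chi'$, we conclude that $k-rc$ is concave for every constant $0\le r\le1-\beta/2$.

For a chain with energies ${\bf z}=(z_n)$ we form the vectors ${\bf k}=(k(z_n))$ and ${\bf c}=(c(z_n))$, the sum $\sigma=\sum_nk_n$, and the scalar product $({\bf x},{\bf y})=\beta\sum_nx_ny_n/c_n$. The subscripts $\parallel$ and $\perp$ denote the components parallel and orthogonal to ${\bf c}$. The efficiency with which the chain absorbs energy from the field will turn out to be
\begin{equation}
R({\bf z})=\frac{\|{\bf k}_\perp\|^2}{\sigma}=\frac{\sum_nk_n\chi(z_n)}{\sigma}-\frac{\beta\sigma}{\sum_nc_n}.
\label{eq:R}
\end{equation}
At given total energy $0<E<1$ it is largest when the energy is {\it localized} on one unit:
\begin{equation}
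R({\bf z})\le R(E,0,\dots,0)=\chi_N(E).
\label{eq:Rmax}
\end{equation}
To see this, note that the first term in Eq.~(\ref{eq:R}) is at most $\chi(E)$. For the second take $r=k(E)/(c(E)+N-1)\le1-\beta/2$. The concave function $\sum_n(k_n-rc_n)$ vanishes at the vertices of the simplex $\sum_nz_n=E$ and so is nonnegative on it. Thus $\sigma/\sum_nc_n\ge r$, which gives Eq.~(\ref{eq:Rmax}).

We now turn to the {\it lower bounds} (i) and (iii). The first step is to find out which energy exchange the coupling permits as $\omega\to0$. Fix $0<E_1<E_2<E_3<z_\Lambda$ with $2E_1<E_2$. At fixed $f$ and $K$ consider a sequence of solutions of Eq.~(\ref{eq:scaled}) with $\omega\to0$ and actions at most $2$, which start at $s=0$ in the wells with $E\le E_2$. We follow them until $s=s_f$ or until $E$ reaches $E_3$. Their energies satisfy
\[
\dot z_n=Y_n\big[\lambda Y_n+Kw^{-2}(X_{n+1}+X_{n-1}-2X_n)+v_n\big]+O(\omega),
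\]
and the right-hand side is bounded in $L^2$. Along a subsequence, therefore, the energies converge uniformly to an absolutely continuous ${\bf z}(s)$, all terms on the right converge weakly, and the actions converge to a number $S$. Let $g_n$ and $J_n$ be the weak limits of $Y_nv_n$ and $Kw^{-2}Y_nX_{n+1}$. Since $Y_nX_{n+1}+X_nY_{n+1}=\omega\,d(X_nX_{n+1})/ds$, the limit of $Kw^{-2}Y_{n+1}X_n$ is $-J_n$.

A weak limit is unchanged by a moving average over a window of fixed length $\tau_1$ in $\tau$. On such a window the integrated perturbation is $O(\omega\tau_1+\sqrt{\omega\tau_1})$, so the motion is asymptotically unperturbed. As $\tau_1\to\infty$ the unperturbed averages of $Y_n^2$ and $X_nY_n$ tend to $k_n$ and $0$, uniformly in the initial phases. By Weyl's equidistribution theorem the average of $Y_nX_{n+1}$ tends to zero in the same way if $\Omega(z_n)/\Omega(z_{n+1})$ is irrational. Dominated convergence now gives
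\begin{equation}
\dot z_n=b_n+J_n-J_{n-1},\qquad {\bf b}=\lambda{\bf k}+{\bf g},
\label{eq:limit}
\end{equation}
where $J_n=0$ at almost every $s$ at which this frequency ratio is irrational.

An absolutely continuous function has zero derivative almost everywhere on the set where it takes rational values. Applying this to the frequency ratio and using Eq.~(\ref{eq:derivs}), we obtain $J_n(\dot z_n/c_n-\dot z_{n+1}/c_{n+1})=0$ almost everywhere. In words, energy flows through a bond only while the frequency ratio across it is locked. Summation over $n$ gives $(\dot{\bf z},\dot{\bf z}-{\bf b})=0$, and Eq.~(\ref{eq:limit}) also gives $({\bf c},\dot{\bf z}-{\bf b})=0$. Hence
\begin{equation}
\|\dot{\bf z}\|\le\|{\bf b}\|,\qquad \dot{\bf z}_\parallel={\bf b}_\parallel,\qquad
\big\|\dot{\bf z}_\perp-\tfrac12{\bf b}_\perp\big\|=\tfrac12\|{\bf b}_\perp\| .
\label{eq:sphere}
\end{equation}
These relations cover all resonances at once. They do not contain $K$, and the constants in the next estimates depend on neither $K$ nor $f$.

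Write ${\bf b}=\dot\ell\,{\bf k}+\tilde{\bf b}$. By the Cauchy--Schwarz inequality $\int\|\tilde{\bf b}\|\,ds\le C(f^2+f\sqrt S)$. So ${\bf z}$ varies only by $O(f)$, and for small $f$ the level $E_3$ is not reached during the period. From $\dot\sigma=\dot E-({\bf k},\dot{\bf z})$ and Eq.~(\ref{eq:sphere}) we get
\begin{equation}
\Big|\dot\sigma+\dot\ell\,\big(\|{\bf k}_\parallel\|^2+\tfrac12\|{\bf k}_\perp\|^2-\sigma\big)\Big|
\le\tfrac12|\dot\ell|\,\|{\bf k}_\perp\|^2+C\|\tilde{\bf b}\| .
\label{eq:sigma}
\end{equation}
After an integration by parts the energy balance over the period reads
\[
E(s_f)-E(0)=\int_0^{s_f}\Big(-\ell\dot\sigma-\frac\Gamma w\,\sigma+\sum_ng_n\Big)ds .
\]
Suppose that $E(0)\ge E_1$, and replace all functions of ${\bf z}$ by their values at $s=0$, which changes them by $O(f)$. For the first term we use Eq.~(\ref{eq:sigma}) together with $\int\ell\dot\ell\,ds=0$ and $\int|\ell\dot\ell|\,ds=2\ell_0^2+O(f^3)$. For the last term we apply the Cauchy--Schwarz inequality to $\int\sum_nY_nv_n\,ds$ before passing to the limit. Since $f^2\sqrt S\le f^3+fS$, the result is
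\begin{align}
E(s_f)-E(0)&\le\ell_0^2\|{\bf k}_\perp\|^2-\varepsilon\sigma+2\sqrt{\varepsilon\sigma S}+C(f^3+fS)\nonumber\\
&\le-\varepsilon\sigma p+2\sqrt{\varepsilon\sigma S}+C(f^3+fS).
\label{eq:balance}
\end{align}
Here $p=p(E(0))$ with $p(E)=1-\Lambda\chi_N(E)$, and the second line follows from Eq.~(\ref{eq:Rmax}).

Take $0<\vartheta<1$ and put $\Phi(E)=\vartheta\int_0^Ep$, which is increasing and concave on $[0,E_3]$. With $x=p\sqrt{\varepsilon\sigma}\ge f/C$, Eq.~(\ref{eq:balance}) gives
\[
\Phi(E(s_f))-\Phi(E(0))-S\le-\vartheta x^2+2\vartheta x\sqrt S-S+C(f^3+fS).
\]
The quadratic form in $(x,\sqrt S)$ is negative definite. So for small $f$ the right-hand side is at most $-2C_1f^2$. The sequence of solutions was arbitrary. We conclude that for small $f$, any $K$ and all sufficiently small $\omega$, every solution with $S\le2$ that starts in the wells with $E(0)\le E_2$ stays below $E_3$ during one period and satisfies
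\begin{equation}
\begin{aligned}
\Phi(E(s_f))-\Phi(E(0))-S&\le-C_1f^2&&\mbox{if }E(0)\ge E_1,\\
E(s_f)&\le2E_1&&\mbox{if }E(0)\le E_1 .
\end{aligned}
\label{eq:period}
\end{equation}

To convert this into an escape time, let $j_*$ be the number of the first period during which $E$ reaches $E_3$ or at whose end $E\ge E_2$. For small $f$ no escape occurs before this period. Let $\Phi_j$ be the value of $\Phi(E)$ at the end of period $j$ if $j<j_*$, and put $\Phi_j=\Phi(E_2)$ if $j\ge j_*$. For $j<j_*$, $\Phi_{j+1}$ is an upper semicontinuous function of the current state and the subsequent noise, because it is continuous on the open set where $E_3$ is not reached and takes its largest value elsewhere. Upper semicontinuity survives taking the supremum over a compact set of states.

We may therefore apply Eq.~(\ref{eq:varadhan}) to the supremum of $\Phi_{j+1}-\Phi_j$ over the states with $E_1\le E\le E_2$, and to that of $\Phi_{j+1}$ over the states with $E\le E_1$. Forces with $S\le2$ are covered by Eq.~(\ref{eq:period}), and the others by $0\le\Phi<1$. For small $T$ the Markov property then gives
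\[
\langle e^{\Phi_{j+1}/T}\rangle\le\langle e^{\Phi_j/T}\rangle+e^{3E_1/T}.
\]
Initially $E=O(\omega^2)$, and so
\begin{equation}
{\rm Prob}(j_*\le j)\le(j+1)\exp\big[(3E_1-\Phi(E_2))/T\big].
\label{eq:prob}
\end{equation}
Hence $W^-\ge\Phi(E_2)-3E_1$. Choosing $E_1$, $E_2$ and $\vartheta$ close to $0$, $z_\Lambda$ and $1$ proves (i). For $K=0$ we have $\dot{\bf z}={\bf b}$, so that $\dot\sigma=\dot\ell(\sigma-\|{\bf k}\|^2)+O(\|\tilde{\bf b}\|)$ and the term $\ell_0^2\|{\bf k}_\perp\|^2$ is absent from Eq.~(\ref{eq:balance}). The argument then applies with $p\equiv1$ and any $E_3<1$, also for $N=1$. This proves (iii).

Next we establish the {\it upper bound} (ii) by constructing escape paths. Any continuously differentiable, piecewise smooth path $X(\tau)$ solves Eq.~(\ref{eq:scaled}) with the force $v$ read off from that equation. Jumps of size $O(\omega)$ in $X$ and $Y$ may be admitted as well. They are removed by adding a cubic polynomial of size $O(\omega)$ on a unit interval of $\tau$, which for bounded $v$ changes the action by $O(\omega)$.

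Let $X=Q(\theta,z)$, $Y=P=\Omega Q_\theta$ be the unperturbed oscillation, with $\theta=0$ at the left turning point. The subscripts $\theta$ and $z$ denote partial derivatives. Differentiating the energy with respect to $z$ gives
\begin{equation}
\Omega\,(Q_\theta P_z-Q_zP_\theta)=1 .
\label{eq:wronski}
\end{equation}
Given smooth functions $0<z_n(s)<1$ and $\psi_n(s)$ on an interval $[s_0,s_1]$, we try
\begin{equation}
X_n=Q(\theta_n,z_n)+\omega\Big[\frac{\dot\psi_n}{\Omega'}\,Q_z+Z_n\Big],\qquad
\theta_n=\frac1\omega\int_{s_0}^s\Omega(z_n)\,ds+\psi_n ,
\label{eq:ansatz}
\end{equation}
where $Z_n$ depends on the angles and on $s$. Let $D$ be the derivative along the unperturbed rotation of the angles and ${\cal L}_n=D^2+U''(Q_n)$, with $Q_n=Q(\theta_n,z_n)$. Since ${\cal L}_nQ_z=-2\Omega'P_\theta$, the terms with $\dot\psi_n$ cancel at order $\omega$. Equation (\ref{eq:scaled}) then holds with $v_n=\mu_n(s)P_n+O(\omega)$, provided that ${\cal L}_nZ_n=G_n$, where
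\[
G_n=(\lambda+\mu_n)P_n+Kw^{-2}(Q_{n+1}+Q_{n-1}-2Q_n)-\dot z_n(P_z+\Omega Q_{\theta z}).
\]
By Eq.~(\ref{eq:wronski}) this equation is solved by $Z_n=\alpha Q_\theta+\zeta Q_z$ if
\begin{equation}
D\zeta=G_nP_n,\qquad D\alpha=\Omega'\zeta-\Omega\,G_nQ_z .
\label{eq:homological}
\end{equation}
As $\Omega'\ne0$, the mean value of the second right-hand side can be removed by adding a function of $s$ to $\zeta$. Denote the angle average by a bar. Equation (\ref{eq:wronski}) gives $\overline{P(P_z+\Omega Q_{\theta z})}=1$, so the first right-hand side has zero mean precisely when
\begin{equation}
\dot z_n=(\lambda+\mu_n)k_n+Kw^{-2}\,\overline{P_n(Q_{n+1}+Q_{n-1})} .
\label{eq:solvable}
\end{equation}
Whenever Eqs.~(\ref{eq:homological}) have smooth solutions, the action tends as $\omega\to0$ to
\begin{equation}
S_0=\frac1{4\Gamma}\int w^7\sum_n\mu_n^2k_n\,ds .
\label{eq:S0}
\end{equation}
We use this construction for two kinds of motion.

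In a {\it free stroke} the energies obey $\dot z_n=(\lambda+\mu_n)k_n$. We claim that, for any $K$ and small $\omega$, such a stroke can be realized with action arbitrarily close to $S_0$, uniformly for all prescribed initial and final angles. The angles are matched by linear functions $\psi_n$ of slope at most $2\pi/(s_1-s_0)$. To avoid resonances we add $e_n(s-s_0)(s_1-s)$ to $z_n$ and adjust $\mu_n$ accordingly. For small constants $e_n$ this changes $S_0$ arbitrarily little. By $\Omega'\ne0$ and Fubini's theorem, almost every choice of the $e_n$ makes the frequency ratios of neighbors irrational for almost all $s$.

In $G_n$ we now truncate the Fourier series of $Q_{n\pm1}$ at an order $M$. The times at which $m\Omega(z_{n\pm1})/\Omega(z_n)$ is an integer for some $1\le m\le M$ form a closed set of measure zero. We multiply the oscillating part of the truncated series by a smooth cutoff in $s$ which vanishes near this set. All divisors occurring in Eqs.~(\ref{eq:homological}) are then bounded away from zero. The average is taken over independent angles, so the last term in Eq.~(\ref{eq:solvable}) vanishes and smooth solutions exist. The omitted part of the coupling force is compensated by $v_n$. Its $L^2$ norm is as small as we wish, uniformly in $\omega$, if $M$ is large and the cutoff equals one outside a set of small measure. This proves the claim.

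In a {\it locked stroke} all $\mu_n$ equal a common $\mu$ and $\dot{\bf z}=(\lambda+\mu){\bf k}_\parallel$. By Eq.~(\ref{eq:derivs}) all frequency ratios stay constant. Suppose that they are rational, so that $\Omega(z_n)=m_n\nu(s)$ with positive integers $m_n$. We claim that the stroke can then be realized for all sufficiently large $K$, for suitable initial angles. Put $\psi_n=m_n\phi_n(s)$. Everything is now periodic in the single angle $\varphi=\omega^{-1}\int\nu\,ds$, the average is taken over $\varphi$, and $D=\nu\partial_\varphi$ has no small divisors. With ${\cal U}=\sum_n\overline{Q_nQ_{n+1}}$, Eq.~(\ref{eq:solvable}) becomes
\begin{equation}
\frac{\partial{\cal U}}{\partial\phi_n}=-\frac{w^2(\lambda+\mu)}{K\nu}\,({\bf k}_\perp)_n ,
\label{eq:lock}
\end{equation}
whose right-hand sides sum to zero.

The oscillation in a cubic well is a constant plus a positive multiple of the Jacobi function ${\rm sn}^2$. Its Fourier series is therefore $Q=\hat Q_0-\sum_{j\ge1}\hat Q_j\cos j\theta$ with all $\hat Q_j>0$ (\cite{DLMF}, Eq.~22.11.13). Up to a term independent of the phases,
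\[
{\cal U}=\frac12\sum_n\sum_j\hat Q_{j/m_n}(z_n)\,\hat Q_{j/m_{n+1}}(z_{n+1})\cos j(\phi_n-\phi_{n+1}),
\]
where $j$ runs over the positive common multiples of $m_n$ and $m_{n+1}$. Thus $\phi=0$ is a nondegenerate maximum of ${\cal U}$ on the plane $\sum_n\phi_n=0$, for every $s$. For large $K$ the implicit function theorem gives a smooth solution $\phi(s)$ of Eq.~(\ref{eq:lock}) on the whole stroke, as claimed.

These strokes combine into a {\it pumping cycle}. Fix a small $\delta>0$. Let a period begin with ${\bf z}=(z,\delta,\dots,\delta)$, where $2\delta\le z\le1-\delta$, and take throughout this period
\[
\mu_n=2p_\delta\Gamma/w,\qquad p_\delta=p_\delta(z)=\big[1-\Lambda R(z,\delta,\dots,\delta)\big]_++\delta .
\]
We let the chain be free for $\omega t$ in $[0,\pi/2]$ and $[\pi+d,3\pi/2]$, and locked in the two remaining intervals. The delay $d$, with $|d|\le1$, is chosen below. In terms of $L=\int_0^s(\lambda+\mu)\,ds=\ell+O(f^2)$, the motion is $d{\bf z}={\bf k}\,dL$ in the free and $d{\bf z}={\bf k}_\parallel\,dL$ in the locked strokes. The estimates that follow are uniform in $z$ at fixed $\delta$.

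The units $2,\dots,N$ keep equal energies, and over the period these change by $({\bf k}_\perp)_2\,\ell_0\sin d+O(f^2)$. The coefficient
\[
({\bf k}_\perp)_2=\frac{c(z)\,c(\delta)\,[\chi(\delta)-\chi(z)]}{\beta\sum_nc_n}
\]
is bounded away from zero by Eq.~(\ref{eq:chi}). By the intermediate value theorem some $d=O(f)$ returns these units exactly to the energy $\delta$.

The whole gain then goes to the first unit. We have $dE=\sigma\,dL$, and $d\sigma/dL$ equals $\sigma-\|{\bf k}\|^2$ in the free and $\sigma-\|{\bf k}_\parallel\|^2$ in the locked strokes. Up to $O(f^3)$, the integral $\int L\,dL$ is $\ell_0^2$ over the free and $-\ell_0^2$ over the locked strokes. Since $L(s_f)=(2p_\delta-1)\varepsilon$,
\begin{align}
\Delta z=\sigma(s_f)L(s_f)-\int L\,d\sigma&=\varepsilon\sigma\,(2p_\delta-1+\Lambda R)+O(f^3)\nonumber\\
&\ge\varepsilon\sigma\,(p_\delta+\delta)+O(f^3).
\end{align}
By Eq.~(\ref{eq:S0}) the cycle costs $\varepsilon\sigma p_\delta^2+O(f^3)$, which is at most $p_\delta\,\Delta z$ for small $f$.

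Finitely many cycles therefore lead from $z=2\delta$ to $z\ge1-\delta$. Their total action is bounded by a Riemann sum of mesh $O(f^2)$ for $\int_{2\delta}^{1-\delta}p_\delta\,dz$. By dominated convergence this integral tends to ${\cal W}_N(\Lambda)$ as $\delta\to0$. Having fixed $\delta$ and $f$, we shift the starting point of each locked stroke slightly so that its frequency ratios become rational, and we deform the adjacent free strokes to fit. This changes the action arbitrarily little. Each locked stroke is preceded by a free one, which supplies the required angles. The entire sequence can thus be realized for every $K$ above some finite value, and we now fix such a $K$.

The {\it passage over the top} needs a separate argument. Suppose that the state lies in a fixed bounded set and that one unit has $z\ge1-\rho$ or $X\ge1/a$, with $\rho$ small. We claim that the escape can be completed with action at most
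\begin{equation}
C\rho|\ln\rho|+o(1)\qquad(\omega\to0),
\label{eq:top}
\end{equation}
where $C$ may depend on $f$ and $K$ but not on $\rho$. Let all units follow unperturbed orbits, apart from jumps $O(\omega)$ of the distinguished one. Until some $q_n$ exceeds $q_{esc}$ the state and $v$ remain bounded, so the action is at most $C\omega$ times the duration in $\tau$. A first jump of $Y$ by $0$ or $\pm\omega$ ensures $|z-1|\ge\omega^2/4$. Since the barrier top is quadratic, the unit needs a time at most $C(1+|\ln|z-1||)$ to complete an oscillation if it is in its well, and to escape if it is not. In the former case we raise its energy, at each passage through $X=0$ with $Y>0$, to the next of the levels $1-(j+\frac12)\omega$, $j\in\mathbb Z$, until it equals $1+\omega/2$. Summing the logarithms bounds the duration by $C\omega^{-1}\rho|\ln\rho|+C|\ln\omega|$, which proves Eq.~(\ref{eq:top}).

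We can now show that for small $\omega$, {\it from every state of a given bounded set at $t=0$, some force with $S\le{\cal W}_N+\eta/2$ carries a unit beyond $q_{esc}$.} By compactness it suffices to treat a sequence $\omega\to0$ with convergent initial states. If a unit of the limiting state is not in its well, Eq.~(\ref{eq:top}) applies with arbitrarily small $\rho$. Otherwise let $z_n^0<1$ be the limiting energies and take $\rho$ small. During $0\le s\le\rho$ we let $\sqrt{z_n}$ move linearly from its initial value to $\sqrt{z_n^0}+\rho$, using Eq.~(\ref{eq:ansatz}) with constant $\psi_n$ and $Z_n=0$. Since $Q$ is smooth in $(\theta,\sqrt z)$, the force is bounded and the action is $O(\rho)$. The energies are now positive and the same for all members of the sequence.

From there we use free strokes, in which $d\ln(w^5I(z_n))/ds=\mu_n-\Gamma/w$. With $\mu_n=0$ the quantity $w^5I$ decays at no cost. With $\mu_n=2\Gamma/w$ it grows, and since $k\le I$ and $w\le2$, Eq.~(\ref{eq:S0}) bounds the cost by twice its increase. We let each unit first decay and then grow, switching so that ${\bf z}=(2\delta,\delta,\dots,\delta)$ after a large whole number of periods. This costs at most $2NI(2\delta)$. The pumping cycles follow. Finally we let the first unit grow to the energy $1-\rho$ while the others decay, at a cost of at most $2[I(1)-I(1-2\delta)]+O(f)$. As soon as any unit reaches $1-\rho$, at whatever stage, we apply Eq.~(\ref{eq:top}). The assertion follows on choosing $\delta$, $f$, $K$, $\rho$ and $\omega$ in this order.

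To obtain the mean escape time from these paths, consider
\[
{\cal V}=C_2+\sum_n\Big[\frac{\dot q_n^2}2+U(q_n)-fq_n\sin\omega t+\frac\kappa2(q_{n+1}-q_n)^2+\frac\gamma2q_n\dot q_n+\frac{\gamma^2}4q_n^2\Big].
\]
Before the escape all $q_n\le q_{esc}$. There, for large $C_2$, ${\cal V}$ is comparable with $1+\sum_n(\dot q_n^2+|q_n|^3)$. Its It\^o drift is
\[
\sum_n\Big\{\gamma T-f\omega q_n\cos\omega t-\frac\gamma2\big[\dot q_n^2+q_n(U'(q_n)-f\sin\omega t)+\kappa(q_{n+1}-q_n)^2\big]\Big\},
\]
which is at most $-C_3\gamma({\cal V}-B)$, with constants $C_3,B>0$ independent of small $\omega$ and $T$. The compact set ${\cal K}=\{{\cal V}\le4B,\ q_n\le q_{esc}\}$ at $t=0$ is thus bounded uniformly in $\omega$, and we fix $\omega$ so small that the above assertion holds on it.

By continuity, each escape path persists for a neighborhood of its initial state and of its integrated force. Finitely many such neighborhoods cover ${\cal K}$. Hence there is a time $t_*$, independent of $T$, within which escape from any state in ${\cal K}$ has probability at least $\Pi=\exp[-({\cal W}_N+\eta)/T]$ for small $T$. We take for $t_*$ a multiple of the period with $e^{-C_3\gamma t_*}\le1/2$. Counting escaped realizations as zero, the mean of ${\cal V}$ after the time $t_*$ is at most ${\cal V}/2+B$. The positive quantity ${\cal V}+2B/\Pi$ therefore decreases on average by at least $B$ in each such step, both inside and outside ${\cal K}$. It follows that
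\[
T_{esc}\le t_*\big({\cal V}(0)/B+2/\Pi\big),
\]
which proves (ii).

It remains to prove the {\it resonance structure} (iv). Now $f$ and $\gamma$ are fixed, and the case $\kappa=0$ is (iii). The other cases rest on one estimate. Let a vector $x$ obey $\ddot x+\gamma\dot x+\nabla V(x,t)+\xi=r$, and let $H=|\dot x|^2/2+V$ start below a small number $\delta$. Suppose that, until $H$ reaches $1-\delta$,
\[
|x|^2\le CV,\qquad V\le C\,x\cdot\nabla V,\qquad |r|+|\partial_tV|\le\rho .
\]
The It\^o drift of ${\cal M}=\exp[(1-\delta)(H+\varsigma\,x\cdot\dot x)/T]$ is $(1-\delta){\cal M}/T$ times
\[
(\varsigma-\delta\gamma)|\dot x|^2-\varsigma\,x\cdot\nabla V+(1-2\delta)\varsigma\gamma\,x\cdot\dot x+(1-\delta)\varsigma^2\gamma|x|^2+O(\rho+T).
\]
For a small constant $\varsigma>0$ this is at most $-C_4H+O(\rho+T)$, and $|\varsigma x\cdot\dot x|\le\delta H$. For small $\rho$ and $T$ the drift is then negative if $H\ge\delta$, and at most $Ce^{2\delta/T}/T$ otherwise. So the probability that $H$ reaches $1-\delta$ before the time $t$ is at most
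\begin{equation}
(1+Ct/T)\exp\big[(2\delta-(1-\delta)^3)/T\big].
\label{eq:static}
\end{equation}

For $\omega\to0$ we apply this with $x_n=q_n-(1-w^2)/(2a)$. The potential $V$ consists of the coupling energy and the on-site terms $w^2x_n^2/2-ax_n^3/3$, whose barrier $w^6$ exceeds $1-\delta/2$ for small $f$. The hypotheses hold with $\rho=O(\omega)$. For $\omega\to\infty$ we take $x_n=q_n+f\omega^{-2}\sin\omega t$ and the undriven potential, and they hold with $\rho=O(1/\omega)$.

For $\kappa\to\infty$ we split off the center of mass $\bar q$ and take $x_n=q_n-\bar q$, with $V$ the coupling energy on the plane $\sum_nx_n=0$. As long as $\bar q$ is in its well and $H<1$, both $|x|$ and $|r|$ are $O(\kappa^{-1/2})$, so that Eq.~(\ref{eq:static}) applies. Meanwhile $\bar q$ moves as a single unit at temperature $T/N$, subject to the additional force $a|x|^2/N=O(1/\kappa)$. Over one period such a force changes a bounded action by $O(1/\kappa)$, which for large $\kappa$ is absorbed by the margin $C_1f^2$ in Eq.~(\ref{eq:period}). The time integrals of these forces form a compact set, which we include in the supremum taken before applying Eq.~(\ref{eq:varadhan}). Thus Eq.~(\ref{eq:prob}) holds for $\bar q$ with $p\equiv1$. An escape requires one of the two events bounded by Eqs.~(\ref{eq:prob}) and (\ref{eq:static}). In all three cases, if $\delta$, $E_1$ and $1-\Phi(E_2)$ are chosen small enough, the probability of escape before the time $e^{(1-\eta)/T}$ tends to zero. This proves (iv).

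In summary, we have determined the activation energy of a weakly and slowly driven chain of coupled nonlinear oscillators. For optimal weak coupling it equals ${\cal W}_N(\Lambda)\,\Delta E$, and it falls off like $\gamma/(f^2\omega)$. The heat bath has to pay only for the ascent to the energy $z_\Lambda\Delta E$. Beyond this level the field supplies the energy, and the fluctuations merely steer the units into and out of resonance at a vanishing cost. The effect is collective, needs no more than two units, and is strongest when the energy is localized on one of them. It disappears when either the coupling or the frequency is made too small or too large.

The result concerns the exponent in the limit $T\to0$ and the regime $\gamma\ll\omega\ll\kappa\ll1$, with the limits taken in the order stated. We have not estimated the prefactor or the thresholds for $K$ and $\omega$, and the nearly resonant parameter values simulated in \cite{HSH} lie outside this regime. Whether a comparable formula holds near resonance remains open.

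\end{document}
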